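\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title{Real and complex identifiability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In some spaces of tensors, a general element of rank $r$ has exactly two complex
decompositions, which lie on an elliptic normal curve of degree $2r$. Angelini, Bocci
and Chiantini proved that the number of real decompositions then takes each of the
values $0,1,2$ on a non-empty euclidean open set. We give a short proof of their
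theorem. The two decompositions form a hyperplane section of the curve. One can
prescribe $2r-1$ of its points, and if they are stable under conjugation, then the last
point is real. The same argument allows one to prescribe the number of non-real summands
in both decompositions.
\end{abstract}

\maketitle

\section{Introduction}

A tensor is \emph{identifiable} if it can be written in only one way as a minimal sum of
tensors of rank $1$. For a real tensor the notion depends on the field: there may be
several complex decompositions, of which just one has real summands. Such a tensor is
identifiable over $\R$, although it is not identifiable over $\C$.

A natural place to look for this behaviour is Table \ref{tab1}. In each of its cases, the
following two facts are known over $\C$, where $\Sigma$ denotes the projective variety of
tensors of rank $1$. A general tensor of rank $r$ has exactly two decompositions, and $r$
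general points of $\Sigma$ lie on an elliptic normal curve of degree $2r$ contained in
$\Sigma$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
space of tensors $X$ & rank $r$ & references \\ \hline
$(\C^2)^{\otimes 5}$ & $5$ & \cite[Prop. 4.1 and its proof]{BC} \\
$\sym^6\C^3$ & $9$ & \cite[Th. 1.1, Prop. 2.1]{COV} \\
$(\C^4)^{\otimes 3}$ & $6$ & \cite[Th. 1.3 and its proof]{CO} \\
$\sym^3\C^6$ & $9$ & \cite[Lemma 4.3]{RV}, \cite[Th. 1.1, Prop. 2.1]{COV} \\
$\sym^4\C^4$ & $8$ & \cite[Th. 1.1, Prop. 2.1]{COV} \\
$\bigwedge^3\C^{10}$ & $5$ & \cite[Section 1.2]{BeVa} \\ \hline
\end{tabular}
\end{center}
\caption{The cases considered in \cite{ABC}. There the fourth row is misprinted as
quaternary cubics of rank $5$, which are generically identifiable by Sylvester's
pentahedral theorem. The references given for that row treat the case shown here.}
\label{tab1}
\end{table}

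The main theorem of Angelini, Bocci and Chiantini \cite[Theorem 4.3]{ABC} says that, in all
these cases, each of the following holds on a non-empty euclidean open set of real tensors of
complex rank $r$:
\begin{itemize}
\item exactly one of the two decompositions is real;
\item both are real;
\item neither is real.
\end{itemize}
Their proof, also presented in \cite{An}, starts from elliptic quartics in $\p^3$, whose real
plane sections are studied through a nodal plane model and a discriminant. It reaches curves of
degree $2r$ by induction, constructs open sets in the span of one curve, and finally lets the
curve move in a family.

We will give a direct proof, with no analysis of quartics, no induction and no families of
curves. On one real curve we choose $2r-1$ general points, real or in conjugate pairs as we
please. The hyperplane through them cuts one more point, which has to be real. The two halves
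of this section are two decompositions of a real tensor, and this tensor can be taken outside
any given proper subvariety of the span of the curve (Proposition \ref{section}). Hence we can
place it where the decompositions vary continuously on the whole secant variety, and this gives
the open sets (Theorems \ref{types} and \ref{main}). We use no result of \cite{ABC}. Besides
textbook material, we need only the two complex facts above and \cite[Proposition 5.2]{CC}, all
of which are inputs of \cite{ABC} as well. The uniqueness of the curve through $r$ general
points, a further input of \cite{ABC}, is not needed.

Several ingredients come from earlier work. The splitting of a hyperplane section into two
halves is used in \cite[Theorem 3.3]{ABC} and, over $\C$, in \cite[Section 1.2]{BeVa}. For
quartics, the reality of the last point appears in \cite[Remarks 2.1 and 2.2]{ABC}. The number
of conjugate pairs in a decomposition is recorded by the \emph{labels} of Ballico and Bernardi
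\cite{BB}. Ballico and Ventura \cite[Proposition 3.2]{BaVe} use the Zariski density of the sets
with a given label to prescribe the label of \emph{one} decomposition, and labels in the
symmetric cases of the table are studied in \cite{Ba}. Our simplification consists in applying
this density to $2r-1$ points of a hyperplane section, which controls both decompositions at
once.

In the last section we recover the results of \cite{ABC} on a single curve, and we show by an
example that the third possibility can fail when $r=2$.

\section{Hyperplane sections of elliptic normal curves}

The \emph{rank} of a point $T$ with respect to a complex variety $\Sigma\subset\p^N$ is the least
cardinality of a set $A\subset\Sigma$ whose span $\sn{A}$ contains $T$. A set attaining the
minimum is a \emph{decomposition} of $T$. A finite set has \emph{type $a$} if it consists of $a$
pairs of non-real conjugate points, together with some real points. Thus the real decompositions
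are those of type $0$.

Throughout the paper $r\geq 2$. In this section $C\subset\p^N$ is an \emph{elliptic normal curve}
of degree $2r$, that is, a smooth irreducible curve of genus $1$ and degree $2r$ which spans a
space $L$ of dimension $2r-1$. We call $C$ \emph{real} if $\overline C=C$ and $C$ has a real
point. We recall two facts over $\C$.
\begin{itemize}
\item[(E1)] Any $2r-1$ distinct points of $C$ are linearly independent (Riemann--Roch).
\item[(E2)] With respect to $C$, a general point of $L$ has rank $r$ and exactly two
decompositions \cite[Proposition 5.2]{CC}.
\end{itemize}

\begin{rem}\label{halves}
If a hyperplane of $L$ meets $C$ in $2r$ distinct points, and we divide them into two sets $A,B$
of $r$ points, then $\sn{A}\cap\sn{B}$ is a single point. Indeed, by (E1), these two
$(r-1)$-spaces span a space of dimension $2r-2$.

Conversely, two different decompositions $A,B\subset C$ of a point $T$ of rank $r$ always arise
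in this way. The set $A\cup B$ is dependent, since otherwise $T\in\sn{A\cap B}$ would have
smaller rank. By (E1) it consists of $2r$ distinct points, which span a hyperplane of $L$.
\end{rem}

\begin{rem}\label{dense}
If $C$ is real and $\tau$ is a permutation of $\{1,\dots,n\}$ with $\tau^2=\mathrm{id}$, then the
tuples $(P_1,\dots,P_n)$ with $\overline{P_i}=P_{\tau(i)}$ for all $i$ are Zariski dense in $C^n$.

To check this standard fact, take a real point $O\in C$ and a real affine coordinate $z$ which
is a local parameter of $C$ at $O$. Near $(O,\dots,O)$ the condition reads
$\overline{z_i}=z_{\tau(i)}$. For each transposition $(i\,j)$ of $\tau$, replace $z_i,z_j$ by
$z_i+z_j$ and $\sqrt{-1}\,(z_i-z_j)$. The condition now says that all the coordinates are real.
A convergent power series which vanishes at all real points near the origin is zero, and $C^n$
is irreducible, so the density follows.
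\end{rem}

\begin{prop}\label{section}
Assume that $C$ is real, and let $a,b$ be integers with $0\leq 2a\leq r$ and $0\leq 2b<r$. Then
every non-empty Zariski open set $\Omega\subset L$ contains a real point
$T\in\sn{A}\cap\sn{B}$, where $A,B\subset C$ are disjoint sets of $r$ points, of types $a$ and $b$.
\end{prop}

\begin{proof}
Let $W\subset C^{2r-1}$ be the Zariski open set of tuples of distinct points
$(P_1,\dots,P_{2r-1})$ which span a hyperplane of $L$ transversal to $C$. This hyperplane meets
$C$ in one more point $P_{2r}$, which in the group law of $C$ is a constant minus
$P_1+\dots+P_{2r-1}$. Put
\[
A=\{P_1,\dots,P_r\},\qquad B=\{P_{r+1},\dots,P_{2r}\}.
\]
By Remark \ref{halves}, the point $T=\sn{A}\cap\sn{B}$ defines a morphism $\phi:W\to L$. By (E2)
and the same remark, the image of $\phi$ contains the general point of $L$. So
$\phi^{-1}(\Omega)$ is a non-empty Zariski open subset of $C^{2r-1}$.

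Since $2a\leq r$ and $2b\leq r-1$, Remark \ref{dense} gives a tuple in $\phi^{-1}(\Omega)$ such
that $A$ has type $a$ and $\{P_{r+1},\dots,P_{2r-1}\}$ has type $b$. Conjugation permutes these
$2r-1$ points. Hence it preserves their span and fixes the remaining point $P_{2r}$. Thus $B$
has type $b$. Both $\sn{A}$ and $\sn{B}$ are stable under conjugation, so their common point
$T\in\Omega$ is real.
\end{proof}

\section{Real decompositions of tensors}

Let $\Sigma\subset\p^N$ be an irreducible projective variety. Let $S$ be its $r$-th secant
variety, the closure of the union of the spans of $r$ points of $\Sigma$. We assume that:
\begin{itemize}
\item[(H1)] the real points of $\Sigma$ are Zariski dense, so that $\overline\Sigma=\Sigma$;
\item[(H2)] a general point of $S$ has rank $r$ and exactly two decompositions;
\item[(H3)] $r$ general points of $\Sigma$ lie on some elliptic normal curve $C\subset\Sigma$ of
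degree $2r$.
\end{itemize}

\begin{rem}\label{cover}
The variety
\[
I=\{(P_1,\dots,P_r,T)\in\Sigma^r\times S:\ P_1,\dots,P_r \text{ are independent},\
T\in\sn{P_1,\dots,P_r}\}
\]
is a $\p^{r-1}$-bundle over a Zariski open subset of $\Sigma^r$, so it is irreducible. By (H2),
the general fibre of $I\to S$ has $2\cdot r!$ points. Like any dominant, generically finite
morphism of complex varieties, this map is an unramified covering over a dense Zariski open set.
We can therefore fix a dense Zariski open set $S^\circ\subset S$ such that every $T\in S^\circ$
has rank $r$ and exactly two decompositions
\[
\{P_1(T),\dots,P_r(T)\},\qquad \{P_{r+1}(T),\dots,P_{2r}(T)\},
\]
where, locally in the euclidean topology, the $P_i(T)$ can be chosen as continuous functions
of $T$.
\end{rem}

\begin{lem}\label{realcurve}
There is a real elliptic normal curve $C\subset\Sigma$ of degree $2r$ whose span $L$ lies in $S$
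and meets $S^\circ$.
\end{lem}

\begin{proof}
The inverse image of $S^\circ$ in $I$ projects onto a dense Zariski open subset of $\Sigma^r$.
So, by (H1) and (H3), there is a set $A$ of $r$ independent real points of $\Sigma$ such that
$\sn{A}$ meets $S^\circ$ and $A$ lies on an elliptic normal curve $C\subset\Sigma$ of degree
$2r$. The span $L$ of $C$ meets $S^\circ$, and it lies in $S$ by (E2). It remains to prove that
$\overline C=C$.

By (E2), both decompositions of a general $T\in L\cap S^\circ$ lie on $C$. By continuity, this
is true for every $T\in L\cap S^\circ$. The same reasoning applies to $\overline C$, which also
contains $A$. Hence, for each of the infinitely many points $T\in\sn{A}\cap S^\circ$, the
decomposition $B_T\neq A$ lies in $C\cap\overline C$. The sets $B_T$ are all different, because
$\sn{A}\cap\sn{B_T}=\{T\}$ by Remark \ref{halves}. So $C\cap\overline C$ is infinite, and the
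two irreducible curves coincide.
\end{proof}

\begin{thm}\label{types}
Assume {\rm (H1)--(H3)}, and let $a,b$ be integers with $0\leq 2a\leq r$ and $0\leq 2b<r$. Then
the real locus of $S$ has a non-empty euclidean open subset $U_{a,b}$ whose points have complex
rank $r$ and exactly two decompositions, one of type $a$ and the other of type $b$.
\end{thm}

\begin{proof}
Apply Proposition \ref{section} to the curve of Lemma \ref{realcurve}, with
$\Omega=L\cap S^\circ$. We get a real point $T_0\in S^\circ$ whose two decompositions are
disjoint and have types $a$ and $b$. Choose the functions $P_i$ of Remark \ref{cover} on a
neighbourhood of $T_0$ in $S$. The $2r$ points $P_i(T_0)$ are distinct, so
$\overline{P_i(T_0)}=P_{\tau(i)}(T_0)$ for a unique permutation $\tau$.

Let $T\in S$ be real and close to $T_0$. The conjugate of a decomposition of $T$ is again a
decomposition of $T$, so $\overline{P_i(T)}$ is one of the points $P_j(T)$. By continuity, it
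differs from $P_j(T)$ for all $j\neq\tau(i)$. Thus conjugation still acts by $\tau$, and the
decompositions of $T$ have types $a$ and $b$.
\end{proof}

\begin{thm}[Angelini--Bocci--Chiantini]\label{main}
Let $X$ and $r$ be as in a row of Table \ref{tab1}. The set of real tensors of complex rank $r$
in $X$ has non-empty euclidean open subsets $U_1,U_2,U_3$, formed by tensors with exactly two
complex decompositions, such that:
\begin{itemize}
\item every $T\in U_1$ has exactly one real decomposition, so it has real rank $r$ and is
identifiable over $\R$;
\item every $T\in U_2$ has two real decompositions, so it has real rank $r$;
\item no $T\in U_3$ has a real decomposition with $r$ summands, so the real rank exceeds $r$ on
$U_3$.
\end{itemize}
\end{thm}

\begin{proof}
Here $\Sigma$ is a Segre, Veronese or Grassmann variety. It is parametrized by polynomials with
real coefficients, which gives (H1). Conditions (H2) and (H3) are the complex results cited in
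the table. (In the symmetric cases $\sym^d\C^{n+1}$, the curve is the Veronese image of an
elliptic normal curve of degree $n+1$ in $\p^n$. It has degree $d(n+1)=2r$, and it spans a
$\p^{2r-1}$ by projective normality.)

Since $r\geq 3$, Theorem \ref{types} provides
\[
U_1=U_{1,0},\qquad U_2=U_{0,0},\qquad U_3=U_{1,1},
\]
or the cones over these sets, if tensors are not taken up to scalars. The claims on the real
rank follow because it is at least the complex rank, and a real tensor in the complex span of
real tensors is a real linear combination of them.
\end{proof}

\section{Further remarks and an example}

\begin{rem}
Theorem \ref{types} applies when $\Sigma$ is itself a real elliptic normal curve in $\p^{2r-1}$:
(H1) follows from Remark \ref{dense}, (H2) is (E2), and (H3) is trivial. The choice
$(a,b)=(1,0)$ gives \cite[Theorem 3.3]{ABC} for every $r\geq2$. Exchanging $a$ and $b$ if
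necessary, we obtain all pairs of types except $2a=2b=r$. This includes the range $2a+2b\leq r$
of \cite[Remark 3.4]{ABC}.
\end{rem}

The pair $2a=2b=r$ requires a real hyperplane which contains no real point of the curve. Such a
hyperplane does not exist if a component of the real locus is non-contractible in the real
projective space. Here is an explicit instance of this classical obstruction.

\begin{example}
Let $C\subset\p^3$ be defined by
\[
x_0^2-x_1^2=x_2^2-x_3^2,\qquad x_0x_1=2x_2x_3.
\]
The quadric $s(x_0^2-x_1^2-x_2^2+x_3^2)+2t(x_0x_1-2x_2x_3)$ has determinant
$(s^2+t^2)(s^2+4t^2)$. The four roots are distinct, so $C$ is an elliptic normal quartic.

For $0\leq\theta\leq\pi$, define a real solution $x(\theta)\neq0$ of the two equations by
\[
x_2+ix_3=e^{i\theta},\qquad (x_0+ix_1)^2=\cos2\theta+2i\sin2\theta,
\]
taking the continuous square root which starts at $1$. The last expression winds once around the
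origin, so $x(\pi)=-x(0)$. Every real linear form therefore vanishes at some $x(\theta)$. In
other words, every real plane contains a real point of $C$.

Let $A,B$ be the decompositions of a general real point of $\p^3$. By Remark \ref{halves} they
are disjoint and $A\cup B$ is a plane section. The plane is real, because $A\cup B$ is stable
under conjugation. So one of the two sets, say $A$, contains a real point. Then
$\overline A\neq B$, hence $\overline A=A$, and both points of $A$ are real. Thus a general real
point has real rank $2$ with respect to $C$.

This shows that the inequality $2b<r$ in Theorem \ref{types} cannot be relaxed to $2b\leq r$. It
also shows that the sections without real points asserted in \cite[Remark 2.3 and Lemma
3.2]{ABC}, and the points of types s(3) and s(4) in \cite[Proposition 2.6]{ABC}, do not exist for
every real curve. Theorem \ref{main} is unaffected: its proof above uses only sections which
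contain a real point.
\end{example}

\end{document}
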